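\documentclass[aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Aharonov-Bohm effect, fluxon recoil, and exact Lorentz invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exactly Poincar\'e-covariant quantum dynamics is constructed for a charge and a fluxon in two dimensions. The field-interaction approach to the Aharonov-Bohm effect starts from a covariant Lagrangian, but its Hamiltonian holds only at low speed. We remove this restriction for two Dirac particles with arbitrary masses and flux. Compatibility of their wave equations and Poincar\'e invariance allow only one coupling, the static field momentum. The resulting Hamiltonian is essentially self-adjoint, so the contact ambiguity of a Dirac charge near a fixed flux disappears once the fluxon can recoil. Neither particle propagates faster than light, the wave function transforms pointwise under the Poincar\'e group, and the evolution between uniformly spacelike surfaces is unitary. The model is solved exactly in the center-of-momentum frame, where the low-speed and fixed-flux theories are recovered as limits.
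\end{abstract}

\maketitle

\section{Introduction}
A charge encircling a magnetic flux acquires the Aharonov-Bohm (AB) phase~\cite{ab}, and a fluxon encircling a charge acquires the Aharonov-Casher (AC) phase~\cite{ac}. In two dimensions these should be one phenomenon seen from two frames. Kang~\cite{kang13} described both by a Lorentz-invariant overlap of the fields of the two particles, and showed that it yields the phase without a force. Later work extended the overlap formula~\cite{kang15,saldanha,li} and quantized the source or the field~\cite{pearle,marletto}. None of these papers constructs a relativistic quantum dynamics for the pair, and compatibility with causality is left as a question in Ref.~\onlinecite{li}.

Here we construct such a dynamics, with no expansion in the velocities, the flux, or the mass ratio. Both particles have spin $1/2$. As in Ref.~\onlinecite{kang13}, self fields, and with them radiation, are omitted. We prove that the coupling and the time evolution are unique, and that the evolution is causal and Poincar\'e covariant. To our knowledge, this is also the first interacting system of multi-time Dirac equations in more than one space dimension for which existence, covariance, and conservation of probability on curved surfaces have all been proved.

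Section II explains the obstacles to such a theory. The construction and the exact solution occupy Section III, and Section IV states the consequences and the limitations.

\section{Questions concerning the relativistic charge-fluxon problem}
We use Gaussian units with $\hbar=c=1$. A charge $e$ of mass $m$ is at $\br$, and a fluxon $\Phi$ of mass $M$ is at $\bR$. Let $(\rho,\theta)$ be the polar coordinates of $\bz=\br-\bR$. The quantum theory of Ref.~\onlinecite{kang13} is given by
\begin{equation}
 H_{\rm NR}=\frac{(\mathbf p-\bm\Pi)^2}{2m}+\frac{(\mathbf P+\bm\Pi)^2}{2M},
\label{eq:NR}
\end{equation}
with the field momentum
\begin{equation}
 \bm\Pi=\alpha\nabla_{\bz}\theta,\qquad \alpha=e\Phi/2\pi .
\label{eq:Pi}
\end{equation}
An integer $\alpha$ can be removed by a change of phase, so we take $\alpha\notin\mathbb Z$.

The first question is whether Lorentz invariance survives quantization. Equation~(\ref{eq:NR}) is Galilean, and its wave packets spread instantaneously. A unitary Poincar\'e representation can be built from a mass operator~\cite{bt}, or in momentum space for anyons~\cite{mund}, but these constructions supply neither a covariant position-space wave function nor a finite propagation speed. In Chern-Simons field theory, relativistic AB amplitudes have been obtained perturbatively~\cite{gomes} and for a large number of colors~\cite{jain}.

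A covariant wave function needs one time for each particle~\cite{dirac}. Interacting models of this kind have been constructed in one space dimension~\cite{lienert,ln}. In three space dimensions there are existence results for integral equations~\cite{noeth}, but two multi-time Dirac equations admit no Poincar\'e-invariant interaction by multiplication operators~\cite{pt,dn}. The proof in Ref.~\onlinecite{dn} uses the simple connectivity of the set of spacelike pairs of events. That property fails in the plane, for the same reason that permits anyons~\cite{lm}.

The second question concerns contact. The Dirac operator of a charge near a fixed point flux has a one-parameter family of self-adjoint extensions~\cite{gerbert}, and one must choose among them, for example by modeling the interior of the flux tube~\cite{hagen}. If the fluxon also moves, any condition at contact must conserve probability in all frames at once. Formal invariance of the wave equations does not show that such a condition exists.

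\section{Lorentz-invariant two-particle approach}
Write $x_1=(t_1,\br)$ and $x_2=(t_2,\bR)$, and let
\[
 \cS=\{(x_1,x_2):|t_1-t_2|<\rho\}
\]
be the set of spacelike pairs. The wave function is a map $\Psi:\cS\to\mathbb C^2\otimes\mathbb C^2$. The Pauli matrices of particle $j$ are $\bs_j=(\sigma_j^x,\sigma_j^y)$ and $\beta_j=\sigma_j^z$, and $\sigma_j^\mu=(1,\bs_j)$. The masses may be any real numbers. Their signs specify the spin directions of positive-energy particles. Our equations of motion are
\begin{equation}
\begin{aligned}
 i\partial_{t_1}\Psi&=H_1\Psi,& H_1&=\bs_1\cdot(\mathbf p-\bm\Pi)+m\beta_1,\\
 i\partial_{t_2}\Psi&=H_2\Psi,& H_2&=\bs_2\cdot(\mathbf P+\bm\Pi)+M\beta_2 .
\end{aligned}
\label{eq:two}
\end{equation}
For any local branch of $\theta$, they state that $e^{-i\alpha\theta}\Psi$ obeys two free Dirac equations. The equal-time wave function $\psi(t)$ evolves with $H=H_1+H_2$. We denote by $\cC$ the smooth spinors $\psi(\br,\bR)$ with compact support in $\{\br\ne\bR\}$.

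By a \emph{surface} $\Sigma$ we mean a smooth graph $t=f(\mathbf x)$ with $\sup|\nabla f|<1$. This class is Poincar\'e invariant. The probability on $\Sigma$ is the flux of the tensor current $\Psi^\dagger\sigma_1^\mu\sigma_2^\nu\Psi$ through $\Sigma\times\Sigma$~\cite{lienert}:
\begin{equation}
 \|\Psi\|_\Sigma^2=\int\Psi^\dagger G_1G_2\Psi\;d^2\br\,d^2\bR ,
\label{eq:norm}
\end{equation}
where $G_1=1-\bs_1\cdot\nabla f(\br)$ and $G_2=1-\bs_2\cdot\nabla f(\bR)$ are positive. This norm defines a Hilbert space $\mathcal H_\Sigma$.

We prove the following three statements.

(A) \emph{Equations~(\ref{eq:two}) are the only ones allowed by the principles of Section~III\,A, up to a change of phase of $\Psi$.}

(B) \emph{$H$ is essentially self-adjoint on $\cC$. Under $e^{-iHt}$, neither particle propagates faster than light.}

(C) \emph{For $\psi(0)\in\cC$, the function $e^{-iHt}\psi(0)$ extends to a smooth solution $\Psi$ of Eqs.~(\ref{eq:two}) on $\cS$. For every surface, the map $\psi(0)\mapsto\Psi|_{\Sigma\times\Sigma}$ extends to a unitary map from $L^2$ onto $\mathcal H_\Sigma$. The pointwise transformation law~(\ref{eq:U}) defines a strongly continuous unitary representation of the universal cover of the connected Poincar\'e group, in which $H$ generates time translations.}

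\subsection{Construction of the coupling}
We impose three principles. (1) The equations have the form $(i\sigma_j^\mu\partial_{j\mu}-V_j)\Psi=0$, where $V_1$ and $V_2$ are arbitrary smooth Hermitian $4\times4$ matrix functions on $\cS$. (2) The two operators commute, which is the usual compatibility condition for two times. (3) Each transformation in the connected Poincar\'e group preserves the equations up to a smooth change of phase of $\Psi$. Linearity in the charge or the flux is not assumed.

The first step follows Refs.~\onlinecite{pt,dn}. The first-order part of the commutator vanishes only if $[\bs_1,V_2]=[\bs_2,V_1]=0$. Since $\sigma^x$ and $\sigma^y$ generate all $2\times2$ matrices, $V_j$ acts on spin $j$ alone. Hence
\[
 V_j=m_j\beta_j-\sigma_j^\mu a_{j\mu}
\]
with real functions $m_j$ and $a_{j\mu}$. The commutator is then $i$ times
\[
 \sigma_1^\mu\sigma_2^\nu(\partial_{1\mu}a_{2\nu}-\partial_{2\nu}a_{1\mu})
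 -\sigma_1^\mu\beta_2\partial_{1\mu}m_2+\beta_1\sigma_2^\nu\partial_{2\nu}m_1 .
\]
These matrices are linearly independent, so each coefficient vanishes.

Let $a=\sum_j a_{j\mu}dx_j^\mu$. We have found that $da$ has no mixed components. By $d(da)=0$, its components along one particle have zero derivative with respect to the other particle, as do the $m_j$. By principle (3), $da$ and $m_j$ are translation invariant, so they are constant on the connected set $\cS$. A constant two-form in $2+1$ dimensions is dual to a vector and is Lorentz invariant only if it vanishes. Thus $da=0$.

Because $\cS$ retracts onto a circle, $a=\alpha\,d\theta+d\chi$ with a constant $\alpha$ and a single-valued $\chi$. Absorbing $\chi$ into the phase of $\Psi$ gives Eqs.~(\ref{eq:two}). Conversely, these equations are locally free, so they satisfy (2), and Eq.~(\ref{eq:U}) below shows that they satisfy (3). This proves (A).

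The constant $\alpha$ is fixed by the field interaction of Ref.~\onlinecite{kang13},
\[
 L_{\rm int}=\frac1{4\pi}\int\big(\mathbf B^{(e)}\cdot\mathbf B^{(\Phi)}-\mathbf E^{(e)}\cdot\mathbf E^{(\Phi)}\big)\,d^2\mathbf x .
\]
For a point fluxon, $B^{(\Phi)}=\Phi\,\delta(\mathbf x-\bR)$ and $\mathbf E^{(\Phi)}=-\dot\bR\times\mathbf B^{(\Phi)}$. Therefore $L_{\rm int}dt$ is the one-form
\[
 \frac{\Phi}{4\pi}\big(B^{(e)}dt+E_x^{(e)}dy-E_y^{(e)}dx\big)
\]
evaluated on the world line of the fluxon. Maxwell's equations say that this form is closed away from the world line of the charge, and has period $e\Phi$ around it. For arbitrary noncolliding motions, it follows that
\[
 L_{\rm int}=\frac{e\Phi}{2\pi}\,\dot\theta+\frac{d}{dt}\chi(t,\bR(t)),
\]
where $\chi$ is single-valued and is determined by the field of the charge. The first term is $(\dot\br-\dot\bR)\cdot\bm\Pi$, with $\bm\Pi$ as in Eq.~(\ref{eq:Pi}). We use this classical identity only to identify $\alpha$.

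\subsection{Construction of the time evolution}
Use $\bz$ and $\bR$ as coordinates. With $\bQ=\mathbf p+\mathbf P$ and $\bD=-i\nabla_{\bz}-\bm\Pi$, we have $H=K+N(\bQ)$, where
\[
 K=(\bs_1-\bs_2)\cdot\bD,\quad N(\bQ)=\bs_2\cdot\bQ+m\beta_1+M\beta_2 .
\]
Let $|s\rangle$ be the spin singlet. Every spinor has the orthogonal expansion $\psi=(u+\mathbf v\cdot\bs_1+w\beta_1)|s\rangle$. From $\bs_2|s\rangle=-\bs_1|s\rangle$ and the anticommutation relations,
\begin{equation}
 K\psi=2\,(\bD\cdot\mathbf v+\bs_1\cdot\bD u)\,|s\rangle .
\label{eq:K}
\end{equation}
Thus $K$ controls the full gradient of the singlet amplitude $u$. The Dirac operator for a fixed flux controls only one of $D_x\pm iD_y$ on each component. This difference is what removes the contact ambiguity.

Suppose that $u$ and $\bD u$ are square integrable, with the derivative taken in the sense of distributions on $\bz\ne0$. A Fourier series on each circle gives the Hardy inequality of Laptev and Weidl~\cite{lw},
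\begin{equation}
 \|\bD u\|\ge\min_{l\in\mathbb Z}|l-\alpha|\;\|u/\rho\| .
\label{eq:hardy}
\end{equation}
Cut $u$ off near zero and infinity with a function whose gradient is bounded by $C/\rho$ and is supported where $\rho\sim\epsilon$ or $\rho\sim1/\epsilon$. Since $u/\rho\in L^2$, the changes in $u$ and $\bD u$ tend to zero in norm as $\epsilon\to0$. After mollification, the approximants are test functions on $\bz\ne0$.

The closure $T$ of the gradient $\bD$ on test functions is therefore the maximal gradient, which by definition is the adjoint of the divergence $\bD\cdot$ on test functions. Hence the closure of the divergence is $T^*$. On $(u,\mathbf v,w)$, the closure of $K$ is
\[
 2\begin{pmatrix}0&T^*\\ T&0\end{pmatrix}\oplus0 ,
\]
which is self-adjoint.

For each value of $\bQ$, the matrix $N(\bQ)$ is a bounded perturbation, so $K+N(\bQ)$ is also essentially self-adjoint on test functions. Now let $\varphi$ be orthogonal to $(H\pm i)\cC$, and let $\hat\varphi$ be its Fourier transform in $\bR$. Testing against products of a function of $\bR$ and a function $g(\bz)$ gives
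\[
 \langle\hat\varphi(\bQ),(K+N(\bQ)\pm i)g\rangle=0
\]
for almost every $\bQ$. Letting $g$ run through a countable set of test functions dense in the graph norm of $K$, we obtain $\varphi=0$. So $H$ is essentially self-adjoint, and its closure is the direct integral of the operators $K+N(\bQ)$.

To bound the speed, let $F(\br,\bR)$ be real, smooth and bounded, with $|\nabla_{\br}F|+|\nabla_{\bR}F|\le\lambda$. Multiplication by $e^{2F}$ preserves $\cC$ and has the bounded commutator
\[
 i[H,e^{2F}]=2e^{2F}(\bs_1\cdot\nabla_{\br}F+\bs_2\cdot\nabla_{\bR}F).
\]
It therefore preserves the domain of $H$, and Gr\"onwall's inequality gives
\[
 \|e^F\psi(t)\|\le e^{\lambda|t|}\|e^F\psi(0)\| .
\]
By approximation, this holds for all $\psi(0)\in L^2$ and for Lipschitz $F$. Let $d$ be the distance from the support of $\psi(0)$ in the norm $\max(|\br|,|\bR|)$. Take $F=\lambda\min(d,|t|+1)$ and let $\lambda\to\infty$. Then $\psi(t)$ must vanish where $d>|t|$, which completes the proof of (B).

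We also need an estimate at contact. For $\psi(0)\in\cC$, we claim that $\psi$ is smooth on $\rho>0$ and that, for all orders of differentiation in the coordinates $(t,\rho,\theta,\bR)$,
\begin{equation}
 (\rho\partial_\rho)^i\,\partial_\theta^l\,\partial_t^n\,\partial_{\bR}^\gamma\,\psi=o(1/\rho)\qquad(\rho\to0),
\label{eq:contact}
\end{equation}
uniformly in $\theta$, $\bR$ and bounded $t$.

To see this, introduce the unitary dilations and rotations
\[
 (\Gamma g)(\rho,\theta)=e^{\xi}\,e^{i\vartheta(\beta_1+\beta_2)/2}\,g(e^\xi\rho,\theta+\vartheta).
\]
They satisfy $\Gamma K\Gamma^{-1}=e^{-\xi}K$. Consequently,
\begin{equation}
 \Gamma\hat\psi(t,\bQ)=e^{-i\tau(K+N')}\,\Gamma\hat\psi(0,\bQ),
\label{eq:scale}
\end{equation}
where $\tau=te^{-\xi}$ and $N'=e^\xi\,\Gamma N(\bQ)\Gamma^{-1}$ is again a Hermitian matrix. A derivative of the exponential in $\tau$ applies $-i(K+N')$ to the test function on its right and produces another test function. By the Dyson expansion, the $n$th derivative of the exponential with respect to $N'$ is strongly continuous and has norm at most $|\tau|^n$.

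Equation~(\ref{eq:scale}) is thus a smooth $L^2$-valued function of $(t,\xi,\vartheta)$. All its derivatives decay faster than any power of $|\bQ|$, locally uniformly in these parameters. On $\rho\psi$, the operator $\Gamma$ acts as a translation in $(\ln\rho,\theta)$ followed by a spin rotation, and $|\psi|^2d^2\bz=|\rho\psi|^2\,d\ln\rho\,d\theta$. Hence $\rho\psi$ is a smooth function of $t$ with values in every Sobolev space of the variables $(\ln\rho,\theta,\bR)\in\mathbb R\times S^1\times\mathbb R^2$. By Sobolev embedding, it is smooth and all its derivatives tend to zero as $\ln\rho\to-\infty$, uniformly for bounded $t$. This is Eq.~(\ref{eq:contact}).

\subsection{Covariance of the quantum dynamics}
Call a smooth solution $\Psi$ of Eqs.~(\ref{eq:two}) on $\cS$ \emph{regular} if it has three properties.
\begin{enumerate}
\item[(i)] For some $C$, it vanishes unless $|\br|\le C+|t_1|$ and $|\bR|\le C+|t_2|$.
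\item[(ii)] For each $\kappa<1$, both $\Psi$ and $(\partial_{1\mu}+\partial_{2\mu})\Psi$ are $o(1/\rho)$ as $\rho\to0$, uniformly for $|t_1-t_2|\le\kappa\rho$ and bounded $x_2$.
\item[(iii)] It is square integrable at $t_1=t_2=0$.
\end{enumerate}
We prove (C) in four steps.

\emph{First, every $\psi(0)\in\cC$ gives a regular solution.} Fix $x_2$ and solve the first of Eqs.~(\ref{eq:two}), starting at $t_1=t_2$ with the data $\psi(t_2,\cdot,\bR)$. For $(x_1,x_2)\in\cS$, the solid light cone between $x_1$ and the plane $t=t_2$ is spacelike to $x_2$, and $\theta$ has a smooth branch on it. This is therefore a free Cauchy problem for $e^{-i\alpha\theta}\Psi$, and it defines a smooth $\Psi$ on $\cS$.

The function $(i\partial_{t_2}-H_2)\Psi$ also solves the first equation, since the two operators commute. It vanishes at $t_1=t_2$, because $i\partial_t\psi=H\psi$. By uniqueness in the same cone, it vanishes everywhere.

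The value $\Psi(x_1,x_2)$ is now determined by $\psi(t_2,\cdot,\bR)$, and equally by $\psi(t_1,\br,\cdot)$. Property (i) thus follows from (B). For (ii), choose $\kappa<\kappa'<1$. A free Dirac wave $\varphi$ satisfies, for $|t_1-t_2|\le\kappa\rho$,
\[
 |\varphi(t_1,\br)|\le C_{\kappa,\kappa'}\sum_{n=0}^{2}\rho^n\!\!\sup_{|\mathbf y-\br|\le\kappa'\rho}\!\!|\nabla^n\varphi(t_2,\mathbf y)| .
\]
Indeed, one may cut off the data between the radii $\kappa\rho$ and $\kappa'\rho$, use conservation of each $\|\nabla^n\varphi\|$, and apply the scaled Sobolev inequality $\sup|\varphi|\le C\sum_{n\le2}\rho^{n-1}\|\nabla^n\varphi\|$. On this disk, the distance from $\bR$ lies between $(1-\kappa')\rho$ and $2\rho$. Equation~(\ref{eq:contact}) then gives $\Psi=o(1/\rho)$. The same argument applies to $(\partial_{1\mu}+\partial_{2\mu})\Psi$, which is a solution with equal-time values $\partial_t\psi$ or $\nabla_{\bR}\psi|_{\bz}$.

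\emph{Second, a regular solution has the same norm on all surfaces.} As in Refs.~\onlinecite{lienert,ln}, join two surfaces $f$ and $f+h$ by $f_\tau=f+\tau h$, with $0\le\tau\le1$. Their slopes have a common bound $\kappa<1$. Evaluate $\Psi$ at $t_1=f_\tau(\br)$ and $t_2=f_\tau(\bR)$. Conservation of the tensor current in each index gives
\begin{align}
 \partial_\tau(\Psi^\dagger G_1G_2\Psi)
 &+\nabla_{\br}\cdot\big[h(\br)\,\Psi^\dagger\bs_1G_2\Psi\big]\nonumber\\
 &+\nabla_{\bR}\cdot\big[h(\bR)\,\Psi^\dagger G_1\bs_2\Psi\big]=0 .
\label{eq:cont}
\end{align}
Integrate over $0\le\tau\le1$ and $\rho>\epsilon$. The support is bounded by (i), so the only lateral boundary is $\rho=\epsilon$, which has measure $O(\epsilon)$. The flux density there is $\Psi^\dagger Y\Psi$, with
\[
 Y=\frac{\bz}{\rho}\cdot\big[h(\br)\,\bs_1G_2-h(\bR)\,G_1\bs_2\big].
\]
Replacing $\br$ by $\bR$ in $h$ and $\nabla f_\tau$ changes $Y$ by $O(\epsilon)$. The resulting matrix is odd under exchange of the two spins, so it has no matrix elements between triplet states. With $u$ the singlet amplitude of $\Psi$, we obtain
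\begin{equation}
 |\Psi^\dagger Y\Psi|\le C\big(|u|\,|\Psi|+\epsilon\,|\Psi|^2\big).
\label{eq:flux}
\end{equation}

The singlet amplitude vanishes at contact, even though $\Psi$ may diverge there. The sum of Eqs.~(\ref{eq:two}) reads
\[
 K\Psi=\big[i(\partial_{t_1}+\partial_{t_2})-N(\bQ)\big]\Psi .
\]
By (ii) and Eq.~(\ref{eq:K}), it implies $\bD u=o(1/\rho)$. On one turn around a circle with $t_1$, $t_2$, $\bR$ and $\rho$ fixed, $e^{-i\alpha\theta}u$ is multiplied by $e^{-2\pi i\alpha}$. Integrating its derivative along that circle gives
\[
 2|\sin\pi\alpha|\,|u|\le2\pi\rho\,\sup_\theta|\bD u|=o(1).
\]
The right side of Eq.~(\ref{eq:flux}) is therefore $o(1/\epsilon)$, and the total flux tends to zero. The two norms are equal, and they are finite by (iii).

In particular, a regular solution is determined by its values at $t_1=t_2=0$. If these vanish, so does the norm on every spacelike plane, and every spacelike pair lies on such a plane.

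\emph{Third, the Poincar\'e group acts unitarily.} Let $g$ belong to its universal cover, and let $S_g$ be the usual one-particle spinor matrix. Define
\begin{gather}
 (U_g\Psi)(x_1,x_2)=e^{i\alpha\omega_g}\,(S_g\otimes S_g)\,\Psi(g^{-1}x_1,g^{-1}x_2),\nonumber\\
 \omega_g=\theta(x_1,x_2)-\theta(g^{-1}x_1,g^{-1}x_2).
\label{eq:U}
\end{gather}
The angle $\omega_g$ is continued from zero along a path from the identity to $g$. A spacelike pair never has $\rho=0$ in any frame, so $\omega_g$ is smooth and single-valued on $\cS$. It depends only on $x_1-x_2$.

Equation~(\ref{eq:U}) is the free transformation law for $e^{-i\alpha\theta}\Psi$ on the covering space of $\cS$. It therefore obeys the group law and maps solutions to solutions. It preserves (i), because the image of the region $|\mathbf x|\le C+|t|$ lies in another such region. It preserves (ii), because a Lorentz transformation maps the cone $|t_1-t_2|\le\kappa\rho$ into another such cone and changes $\rho$ on it by a factor bounded above and below.

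The norm of $U_g\Psi$ on the plane $\Sigma_0=\{t=0\}$ is the norm of $\Psi$ on $g^{-1}\Sigma_0$. By the second step, this equals $\|\Psi\|_{\Sigma_0}$. Hence $U_g$ is an invertible isometry of the regular solutions. Their initial values contain $\cC$, so $U_g$ extends to a unitary operator on $L^2$. Its matrix elements between vectors of $\cC$ are continuous in $g$, since they are integrals of smooth functions over a fixed compact set. For unitary operators this implies strong continuity. Time translations are generated by $H$ by construction.

\emph{Fourth, every state on $\Sigma$ is reached.} The map in (C) is an isometry, so it suffices to show that its range is dense. By a partition of unity, we need only reach smooth data $\varphi$ supported in a small neighborhood of a pair of distinct points $y_1,y_2\in\Sigma$.

Choose a spacelike plane $\Sigma'$ through both points, and balls $O_j$ about $y_j$ with $O_1\times O_2\subset\cS$. Take the neighborhood so small that the solid light cones joining its points to $\Sigma'$ stay inside these balls. Evolve $e^{-i\alpha\theta}\varphi$ freely from $\Sigma$ to $\Sigma'$ in both variables, and multiply by $e^{i\alpha\theta}$. This gives smooth data on $\Sigma'$ with the same norm and with compact support in $O_1\times O_2$.

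By the first and third steps, there is a regular solution $\Psi$ with these data. Local uniqueness for the free equation, applied to one particle at a time, shows that $\Psi=\varphi$ on the chosen neighborhood. Since $\|\Psi\|_\Sigma=\|\Psi\|_{\Sigma'}=\|\varphi\|_\Sigma$, it vanishes on the rest of $\Sigma\times\Sigma$. This completes the proof of (C).

\subsection{Understanding the relativistic Aharonov-Bohm effect}
We now draw four consequences.

First, the interaction is force-free at all speeds, since $e^{-i\alpha\theta}\Psi$ is locally a free wave. A loop in $\cS$ of winding number one carries the phase $2\pi\alpha=e\Phi$, whichever particle moves. The descriptions in the frame of the fluxon (AB) and in the frame of the charge (AC) are related by the unitary boost~(\ref{eq:U}).

The theory is also local in the following sense. Multiply Eq.~(\ref{eq:cont}) by a smooth function of $\br$ supported where $h=0$, and repeat the flux estimate. The result is that the position distribution of the charge on an open piece of a surface does not depend on how the surface is continued elsewhere. The same holds for the fluxon.

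Second, the model can be solved at $\bQ=0$. Let $k=(T^*T)^{1/2}$. Then $k^2$ is the ordinary AB operator with the regular (Friedrichs) boundary condition, whose generalized eigenfunctions are $J_{|l-\alpha|}(k\rho)e^{il\theta}$~\cite{ab,ruijsenaars}. Let $T_\pm$ be $D_\pm=D_x\pm iD_y$ on the domain of $T$. Since $[D_x,D_y]=0$ on test functions, $\|T_\pm u\|=\|Tu\|$. We use the polar decompositions, as is standard for one-particle Dirac operators~\cite{thaller}:
\[
 T_\pm=W_\pm k .
\]
The $W_\pm$ are isometries, because $k$ has no kernel by Eq.~(\ref{eq:hardy}). A vector orthogonal to the range of $T_\pm$ solves $D_\mp g=0$. Each angular component of such a solution is a pure power of $\rho$, which cannot be square integrable on the plane. Thus the $W_\pm$ are unitary.

Label the components by the eigenvalues of $\beta_1$ and $\beta_2$. Then
\begin{align*}
 (K\psi)_{++}&=D_-(\psi_{-+}-\psi_{+-}),\\
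 (K\psi)_{--}&=D_+(\psi_{+-}-\psi_{-+}),\\
 (K\psi)_{+-}&=-(K\psi)_{-+}=D_-\psi_{--}-D_+\psi_{++}.
\end{align*}
Put $W={\rm diag}(W_-,1,1,W_+)$ in the order $++$, $+-$, $-+$, $--$. On test functions, $D_\pm=W_\pm k$ and also $D_\mp=kW_\pm^*$. Substitution gives
\begin{equation}
 H|_{\bQ=0}=W\big[(k\sigma_1^x+m\beta_1)+(-k\sigma_2^x+M\beta_2)\big]W^* .
\label{eq:diag}
\end{equation}
Both sides are self-adjoint and agree on a core of the left side, so they are equal. The two terms in brackets commute, and the four branches of the energy are
\begin{equation}
 \mathcal E=\pm\sqrt{m^2+k^2}\pm\sqrt{M^2+k^2}.
\label{eq:E}
\end{equation}

On the highest branch, the components of a scattering state are constant multiples of $\varphi$ and $D_\pm\varphi/k$, where $\varphi$ is the scattering wave of Ref.~\onlinecite{ab}. At large distance, $D_\pm/k$ multiplies the incident and outgoing waves only by phases. The cross section at angle $\theta_s\ne0$ is therefore
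\begin{equation}
 \frac{d\sigma}{d\theta_s}=\frac{\sin^2\pi\alpha}{2\pi k\,\sin^2(\theta_s/2)},
\end{equation}
where Eq.~(\ref{eq:E}) gives
\[
 k^2=\frac{[\mathcal E^2-(m+M)^2]\,[\mathcal E^2-(m-M)^2]}{4\mathcal E^2}.
\]
The particles do scatter, and recoil enters the cross section only through this relation between momentum and energy.

Third, Eq.~(\ref{eq:diag}) contains the low-speed theory. Let $m,M\ne0$, restore $c$, and let $c\to\infty$. At each $k$, the highest energy minus the rest energy tends to $k^2/2\mu$, where $1/\mu=1/|m|+1/|M|$. Its eigenprojection tends to the projection on $\beta_1={\rm sgn}\,m$, $\beta_2={\rm sgn}\,M$. By dominated convergence, the time evolution on this component converges strongly once the rest energy is subtracted.

For opposite spins, the limit is generated by $k^2/2\mu$. This is Eq.~(\ref{eq:NR}) at $\bQ=0$, with masses $|m|,|M|$ and the regular boundary condition. For equal spins it is generated by $T_\mp T_\mp^*/2\mu$, the upper sign applying to positive masses. This is the same differential expression, but one partial wave is a Bessel function of negative order.

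Fourth, a heavy fluxon selects its own contact condition. Let $M\to\pm\infty$ in Eq.~(\ref{eq:diag}) and subtract $|M|$. By the same argument, the evolution on $\beta_2=\pm1$ converges strongly to that generated by
\[
 \begin{pmatrix}m&T_-\\ T_-^*&-m\end{pmatrix}
 \quad\text{or}\quad
 \begin{pmatrix}m&T_+^*\\ T_+&-m\end{pmatrix},
\]
respectively. These are the two members of the fixed-flux family~\cite{gerbert} in which one spinor component is regular. The thin-tube limit of Ref.~\onlinecite{hagen} chooses between the same two operators by the sign of the flux. Here the choice is made by the spin of the fluxon, and no model of its interior is used.

\section{Conclusion}
The field-interaction approach~\cite{kang13} sought one description of the AB and AC effects that respects relativity. We have shown that such a description exists as an exact two-particle quantum theory, and not only as a covariant classical Lagrangian with a Galilean Hamiltonian. First, the static field momentum is the only coupling allowed by our three principles, and it needs no relativistic correction. Second, recoil leaves no free parameter at contact. Third, the dynamics is causal and Poincar\'e covariant, and it conserves a positive probability on every uniformly spacelike surface. Fourth, its scattering is nontrivial and exactly computable, and the low-speed Hamiltonian is recovered as a limit.

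These results concern one charge and one fluxon of spin $1/2$ in the plane. As in the one-particle Dirac theory, negative-energy states are present and pair creation is not described. For three or more particles the analogous equations remain compatible and formally covariant, but our estimates do not control triple collisions, and we leave that case open.

\end{document}
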